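\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Oscillating integrals and exact stationary phase over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Over a non-archimedean local field $K$, an oscillating integral is an expression
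$$\int_{B}\psi(F(x))\,dx\,,$$
where $\psi$ is an additive character, $B$ is a ball in $K^n$, and the phase $F$ is a polynomial. Exponential sums modulo $p^m$ are of this form, and the decay of such integrals governs the poles of Igusa's local zeta function. One expects only the critical points of $F$ to matter. The usual proof, by Taylor's formula, needs the \emph{square} of the gradient to dominate the coefficients of $F$, so it gives poor results near a degenerate critical point. Sharper results have mostly relied on an explicit resolution of singularities, above all for phases that are non-degenerate with respect to their Newton polyhedron; see \cite{Var} over $\R$ and \cite{DeSp} over $K$. In that setting, over $\R$ and $\C$, Denef, Nicaise and Sargos \cite{DNS} showed that the leading coefficient is governed by a single face, and vanishes when this face is unstable. Here we prove a principle of stationary phase over $K$ with the optimal threshold, for arbitrary polynomial phases. Our only assumption is that the residue characteristic is large in terms of $n$ and $\deg F$.

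The main result is Theorem \ref{main} in Section \ref{vanishing}. Normalize $\psi$ to be trivial on the maximal ideal and not on the valuation ring. The theorem says that the integral over a ball of radius $r$ is zero as soon as $|\nabla F|>1/r$ at all points of this ball over the algebraic closure $\Kb$. Nothing is required of the size of $F$ or of its higher derivatives, and the inequality cannot be weakened.

The first application is an exact formula, Theorem \ref{explicit}. If $F$ is tame at infinity and its critical points are non-degenerate, then the Gaussian approximation of the integral is \emph{exact} as soon as the critical values are at mutual distance greater than $1$. The formula of D\k{a}browski and Fisher \cite{DaFi} requires a condition on the size of the Hessian instead. More generally, a semi-quasi-homogeneous critical point contributes exactly the integral of its principal part.

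The second application concerns the distribution $|f|^s$. Over $\R$ and $\C$, its wave front set is bounded by the characteristic variety of a $\mathcal D$-module \cite{Kas}. Over $p$-adic fields there are no differential equations, and the available bounds are built from a resolution \cite{AiDr}. Theorem \ref{wave} shows that the same characteristic variety bounds the $p$-adic wave front set. This restricts the subvarieties on which a pole of the local zeta function can live. For instance, a form with vanishing Hessian never creates a pole at the origin, which is a counterpart, for degenerate phases, of the vanishing result in \cite{DNS}.

The third application, Theorem \ref{decay}, extends the Newton polyhedron estimate to degenerate phases. In particular, if $|\nabla f|\geq c|x|^L$ near an isolated critical point, the local integral of $\psi(\lambda f)$ is $O(|\lambda|^{-n/(L+1)})$. From this inequality, Taylor's formula gives only the exponent $n/2L$. The strong monodromy conjecture predicts decay at the rate of the minimal exponent (see \cite{Ng}, and \cite{NgYa} for weighted homogeneous isolated singularities). We do not prove that prediction, and our method says nothing about small primes.

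In one variable, results of this kind come from factoring $F'$; see \cite{Wr}. In several variables our proof is topological. We show that a certain polynomial on a complex jet space has no vanishing cycles, by deforming holomorphic discs through solutions of a non-linear $\bar\partial$-equation. The equation is a form of the Witten equation \cite{FJR}, and solving such equations with the Cauchy transform and a fixed point argument is an idea of Chirka (see \cite{ChRo}). The approach was suggested by the conjectured link between contact loci and Floer homology \cite{BFLN}.

The paper is organized as follows. Section \ref{terms} fixes terminology, and Section \ref{osc} recalls known facts on integrals over local fields. Section \ref{jets} contains the topological argument, and Section \ref{vanishing} deduces the vanishing theorem. The three applications occupy Sections \ref{formula}, \ref{zeta} and \ref{degenerate}.

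Throughout, $\partial_i=\partial/\partial x_i$ and $\xi\cdot x=\sum\xi_ix_i$. We say that $p$ is \emph{large} if it exceeds a bound that depends only on the number of variables and on the number and degrees of the polynomials involved.

\section{Local fields: some terminology}\label{terms}
Let $K$ be a non-archimedean local field, of any characteristic, with valuation ring $\cO$, maximal ideal $\cM$ and uniformizer $\varpi$. Its residue field has $q$ elements and characteristic $p$. We put $\ord\varpi=1$ and $|z|=q^{-\ord z}$, and extend both to $\Kb$. For vectors, $|x|=\max|x_i|$. The Haar measure gives $\cO^n$ volume $1$. We fix any character $\psi$ of $K$ that is trivial on $\cM$ and not on $\cO$. For $r\in q^{\Z}$ and $z\in K$,
\begin{equation}\label{cut}
\text{the mean of }\psi(\alpha z)\text{ over }\{\alpha\in K:|\alpha|<1/r\}\text{ is }
\begin{cases}1&\text{if }|z|\leq r,\\ 0&\text{otherwise.}\end{cases}
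\end{equation}

A \emph{polydisc} is a set $B=\{x\in\Kb^n: |x_i-c_i|\leq r_i\text{ for all }i\}$, with $c\in K^n$ and radii $r_i\in q^{\Q}$. We write $B(K)=B\cap K^n$. A point $x\in B$ is \emph{almost critical} for $F\in K[x_1,\dots,x_n]$ if
$$r_i\,|\partial_iF(x)|\leq 1\qquad\text{for all }i.$$
By translating and rescaling the coordinates over $K$, we can always arrange that $c=0$ and $r_i=q^{a_i}$ with $0\leq a_i<1$. Then $B(K)=\cO^n$.

Accordingly, we call $F$ \emph{non-stationary} if there are rational numbers $a_i\in[0,1)$ such that no $x\in\Kb^n$ satisfies
\begin{equation}\label{ns}
\ord x_i\geq -a_i\quad\text{and}\quad \ord\partial_iF(x)\geq a_i\qquad\text{for all }i.
\end{equation}
This definition also makes sense over $k((t))$, for any field $k$. Fix $n$ and a bound $d$ for the degree. The condition is not affected if we multiply $F$ by a unit, add a constant, or change its coefficients by elements of order greater than $d$. It is a first order condition on the valued field $\Kb$. By quantifier elimination for algebraically closed valued fields \cite{Rob}, it is therefore a Boolean combination of inequalities $\ord g\leq\ord h$, where $g$ and $h$ are integer polynomials in $\varpi$ and the coefficients of $F$. This Boolean combination does not depend on the field.

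\section{Oscillating integrals}\label{osc}
The classical form of the principle of stationary phase is the following. Suppose that the coefficients of $F$ are bounded by $q^m$, and that $|\nabla F|\geq q^e$ on $\cO^n$, with $e\geq 0$ and $2e>m$. On each ball of radius $q^{-e}$ the function $\psi(F)$ is then a multiple of a non-trivial character, so its integral vanishes. Refinements of this argument lead to the bounds in \cite{ClMu}.

Suppose that $K$ has characteristic zero. For a non-constant polynomial $f$, a unitary character $\chi$ of $K^\times$ and a locally constant function $\varphi$ with compact support, the local zeta function is
$$Z(s,\chi,\varphi)=\int_{K^n}\chi(f(x))\,|f(x)|^s\varphi(x)\,dx\qquad(\re s>0).$$
It is rational in $q^{-s}$, and the coefficients of its Laurent expansions are distributions in $\varphi$. If $0$ is the only critical value of $f$ on the support of $\varphi$, the poles correspond to the terms in the asymptotic expansion of $\int\psi(\lambda f)\varphi\,dx$ for $|\lambda|\to\infty$. The only exception is a simple pole of $|f|^s$ at $-1$. See \cite[\S1.4]{Den}.

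We also need to know how volumes depend on parameters. Definable sets and functions are taken in the Denef--Pas language, which has sorts for the valued field, the residue field and the value group, and symbols for $\ord$ and the angular component $\ac$. A \emph{constructible function} of $N$ variables is a family of functions $\phi_K$ on $K^N$, for all $K$ of large residue characteristic, given by a fixed finite sum of terms
$$u\mapsto \#Y_{K,u}\cdot q^{\alpha(u)}\prod_j\beta_j(u)\prod_l(1-q^{-c_l})^{-1}.$$
Here $Y_{K,u}$ is a definable family of subsets of a power of the residue field, $\alpha$ and the $\beta_j$ are definable $\Z$-valued functions, and the $c_l$ are positive integers. Cluckers and Loeser proved that the volume of a definable family of subsets of $\cO^n$ is a constructible function of the parameters \cite{ClLo,CGH}. The next lemma is a standard consequence of their theory.

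\begin{lemma}\label{transfer}
For every constructible function $\phi$ there are integers $m$ and $p_1$ with the following property. Let $k$ be a finite field of characteristic greater than $p_1$. If $\phi_{k((t))}$ vanishes on $(t^{-m}k[[t]])^N$, then $\phi_K=0$ for every local field $K$ with residue field $k$.
\end{lemma}
\begin{proof}
We use the elimination of valued field quantifiers \cite{Pas}, valid in large residue characteristic. It gives finitely many integer polynomials $g_j$, among which we include the coordinates, such that all the data defining $\phi$ depend only on $\xi=(\ac g_j(u))_j$ and $\gamma=(\ord g_j(u))_j$. (In this proof $\ord 0$ is read as $0$.) The dependence is through Boolean combinations of formulas over the residue field and Presburger formulas. The set of pairs $(\xi,\gamma)$ that occur has a description of the same kind.

This set is therefore a finite union of products $\Xi(k)\times\Gamma$, where $\Xi$ is a formula over the residue field and $\Gamma$ is a Presburger set. We can choose them so that on each product the sets $Y$ depend only on $\xi$, while the functions $\alpha,\beta_j$ are Presburger functions of $\gamma$. Presburger sets are semilinear \cite{GiSp}. Applying this to the joint graph of these functions, we may assume that $\gamma$, $\alpha$ and the $\beta_j$ are affine functions of a parameter $\nu\in\N^r$. None of these data depends on $K$, except through $k$.

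For fixed $k$ and $\xi\in\Xi(k)$, the value of $\phi$ is now a sum of a bounded number of terms $P(\nu)q^{\ell(\nu)}$, with $\ell$ affine and $P$ a polynomial of bounded degree. In each coordinate of $\nu$ it satisfies a linear recurrence of order at most $b$, with $b$ independent of $k$ and $\xi$. So it vanishes identically if it vanishes on $\{0,\dots,b-1\}^r$. For these finitely many $\nu$, the vector $\gamma$ is bounded by some integer $m$, and $(\xi,\gamma)$ is realized by a point of $(t^{-m}k[[t]])^N$.
\end{proof}

\section{Spaces of jets}\label{jets}
In this section $|\cdot|$ is the usual absolute value on $\C$, and $\|\cdot\|$ is the Euclidean norm. Let $F(x,t)$ be a polynomial in $x_1,\dots,x_n$ whose coefficients lie in $t^{-m}\C[t]$, with $m\geq0$. Let $J$ be the affine space of $n$-tuples $y(t)$ of polynomials of degree at most $m$. Define a polynomial function $\Phi:J\to\C$ by
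$$\Phi(y)=\text{the constant term of the Laurent polynomial }F(y(t),t).$$
If $x(t)$ is holomorphic near the disc $|t|\leq\varepsilon$, with Taylor polynomial $j(x)\in J$ at $0$, then
\begin{equation}\label{residue}
\Phi(j(x))=\frac1{2\pi i}\oint_{|t|=\varepsilon}F(x(t),t)\,\frac{dt}t\,.
\end{equation}

\begin{prop}\label{top}
If $F$ is non-stationary over $\C((t))$, then for every $b\in\R$,
$$H_*\bigl(J,\{\re\Phi<b\};\Q\bigr)=0.$$
\end{prop}

The function $\Phi$ has no critical points, but this is not enough, since its gradient flow may escape to infinity. Instead we make the disc $y(t)$ non-holomorphic on a very small annulus around $0$. This hardly changes the disc on the unit circle. By Stokes' theorem, it can lower the real part of \eqref{residue} by an arbitrarily large amount.

\begin{proof}
Let $a_1,\dots,a_n$ be as in \eqref{ns}. For $0<\varepsilon\leq1/4$, let $A_\varepsilon$ be the annulus $\varepsilon\leq|t|\leq2\varepsilon$, and put
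$$P(x,t)=\bigl(\varepsilon^{-a_i}\partial_iF(x,t)\bigr)_{1\leq i\leq n}.$$
For $C>0$, let $R(C,\varepsilon)$ be the minimum of $\|P(x,t)\|$ on the compact set where $t\in A_\varepsilon$ and $|x_i|\leq C\varepsilon^{-a_i}$ for all $i$.

We claim that $R(C,\varepsilon)\to\infty$ as $\varepsilon\to0$. Write $t=u^e$, where $e$ is a common denominator of the $a_i$. Consider the algebraic set of points
$$\bigl(u,\ (u^{ea_i}x_i)_i,\ (u^{-ea_i}\partial_iF(x,u^e))_i\bigr),\qquad u\neq0.$$
If the claim fails, its closure contains a point with $u=0$. By curve selection, this point is the centre of a holomorphic arc on which $u$ is not identically zero. The arc gives a Puiseux series solution of \eqref{ns}, a contradiction.

By Thom's theorem \cite{CoFl}, the homology group in the statement is spanned by the classes of smooth maps $z\mapsto y_z$ from compact oriented manifolds $M$ to $J$, with $\re\Phi(y_z)<b$ on $\partial M$. Fix such a map. Choose $\eta>0$ and $b'\geq b$ such that $\re\Phi(y_z)<b-\eta$ on $\partial M$ and $\re\Phi(y_z)<b'$ on $M$. Put
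$$C=16+\max\{|y_{z,i}(t)|: z\in M,\ |t|\leq1,\ 1\leq i\leq n\}.$$

Call a smooth map $\omega:\C\to\C^n$ \emph{admissible} if it is supported in the interior of $A_\varepsilon$ and $|\omega_i|\leq4\varepsilon^{-1-a_i}$ for all $i$. For $z\in M$ and $\omega$ admissible, define
\begin{equation}\label{cauchy}
x(t)=y_z(t)+\frac1\pi\iint\frac{\omega(w)}{t-w}\,dA(w).
\end{equation}
This is a smooth map with $\partial x/\partial\bar t=\omega$. The integral of $|t-w|^{-1}$ over a disc of radius $2\varepsilon$ is at most $4\pi\varepsilon$, for every $t$. Hence
$$|x_i|\leq C\varepsilon^{-a_i}\ \text{ on }A_\varepsilon,\qquad |x_i-y_{z,i}|\leq32\,\varepsilon^{1-a_i}\ \text{ on }|t|=1,$$
where the second bound uses $|t-w|\geq 1/2$. Since $a_i<1$, we can fix $\varepsilon$ so small that, for all these maps $x$,
\begin{equation}\label{outer}
\Bigl|\frac1{2\pi i}\oint_{|t|=1}F(x(t),t)\,\frac{dt}t-\Phi(y_z)\Bigr|<\eta ,
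\end{equation}
and so small that $R=R(C,\varepsilon)$ satisfies $R/2-2>b'-b+\eta$.

With $\varepsilon$ fixed, the maps \eqref{cauchy} form a bounded equicontinuous family on $A_\varepsilon$. So we can choose smooth functions $\beta_1,\dots,\beta_l\geq0$ supported in the interior of $A_\varepsilon$, and points $t_k$ in their supports, such that
$$\sum_k\beta_k\leq1,\qquad \sum_k\iint\beta_k\,dA=\pi\varepsilon^2,$$
and such that, for all these maps $x$,
\begin{equation}\label{fine}
\|P(x(t),t)-P(x(t_k),t_k)\|\leq1\quad\text{on the support of }\beta_k .
\end{equation}
Let $V$ be the set of $v=(v_1,\dots,v_l)\in(\C^n)^l$ with $\|v_k\|<2$ for all $k$. For $v\in V$, the map
$$\omega_i(t)=\varepsilon^{-2-a_i}\,t\sum_k\beta_k(t)\,v_{k,i}$$
is admissible. Let $x=x_{z,v}$ be the corresponding map \eqref{cauchy}, and put $P_k=P(x(t_k),t_k)$. The vectors $P_k$ depend smoothly on $(z,v)$, and $\|P_k\|\geq R$. We have
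$$\frac{\partial}{\partial\bar t}F(x(t),t)=\varepsilon^{-2}\,t\sum_k\beta_k(t)\,P(x(t),t)\cdot v_k .$$
Stokes' theorem on $\varepsilon\leq|t|\leq1$ and formula \eqref{residue} give
\begin{equation}\label{stokes}
\Phi(j(x))=\frac1{2\pi i}\oint_{|t|=1}F(x,t)\,\frac{dt}t-\frac1{\pi\varepsilon^2}\sum_k\iint\beta_k\,P(x,t)\cdot v_k\,dA .
\end{equation}

For $\theta=(\theta_k)\in(\C^n)^l$ with $\|\theta_k\|<1/2$, let $S$ be the set of $(z,\tau,v)\in M\times[0,1]\times V$ such that
\begin{equation}\label{fixed}
v_k=\tau\Bigl(\frac{\overline{P_k}}{\|P_k\|}+\theta_k\Bigr)\qquad(1\leq k\leq l).
\end{equation}
Solutions satisfy $\|v_k\|\leq3\tau/2$, so $S$ is compact. On every face of $M\times[0,1]$, the equations \eqref{fixed} have maximal rank in $\theta$ where $\tau>0$, and in $v$ where $\tau=0$. By Sard's theorem we can choose $\theta$ so that $S$ is an oriented manifold with corners, of dimension $\dim M+1$. Its boundary consists of the parts where $\tau=0$, $\tau=1$ or $z\in\partial M$.

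On $S$, formulas \eqref{fixed} and \eqref{fine} give $\re(P(x,t)\cdot v_k)\geq\tau(R/2-2)$ on the support of $\beta_k$. By \eqref{outer} and \eqref{stokes},
$$\re\Phi(j(x_{z,v}))<\re\Phi(y_z)+\eta-\tau(R/2-2).$$
The right side is less than $b$ when $\tau=1$, and also when $z\in\partial M$. The part of $S$ where $\tau=0$ is a copy of $M$, on which $v=0$ and $j(x_{z,v})=y_z$. So the map $S\to J$ given by $j(x_{z,v})$ shows that the class of $M$ is zero.
\end{proof}

\begin{corollary}\label{constant}
If $F$ is non-stationary, the sheaves $R^i\Phi_!\Q$ on $\C$ are constant.
\end{corollary}
\begin{proof}
Let $\mathcal K$ be a constructible complex on $\C$, and let $b$ be smaller than the real parts of all its singular points. The cohomology of $\mathcal K$ relative to the half-plane $\{\re<b\}$ is, up to a shift, the direct sum of its vanishing cycles at these points. By Proposition \ref{top}, the complex $\mathcal K=R\Phi_*\Q$ has no vanishing cycles. Its cohomology sheaves are therefore locally constant. Since $J$ is smooth, Verdier duality gives the same for $R\Phi_!\Q$.
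\end{proof}

\section{A vanishing theorem}\label{vanishing}
We return to the notation of Section \ref{terms}.

\begin{theorem}\label{main}
For all $n$ and $d$ there is an integer $p_0$ with the following property. Let $K$ be a local field of residue characteristic greater than $p_0$, let $F\in K[x_1,\dots,x_n]$ have degree at most $d$, and let $B\subset\Kb^n$ be a polydisc. If $F$ has no almost critical point in $B$, then
$$\int_{B(K)}\psi(F(x))\,dx=0.$$
\end{theorem}

It matters for the applications that $p_0$ depends neither on $B$ nor on the coefficients of $F$. We first treat fields of Laurent series and coefficients with bounded poles, and then remove both restrictions with Lemma \ref{transfer}.

\begin{proof}
We may assume that $B(K)=\cO^n$ and that $F$ is non-stationary. Put
$$V(F)=\vol\{x\in\cO^n:F(x)\in\cM\}.$$
It suffices to prove that
\begin{equation}\label{shift}
V(F+e)=V(F)\qquad\text{for all non-stationary $F$ and all }e\in\cO .
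\end{equation}
Indeed, apply \eqref{shift} to $F-c$ for all $c\in K$. We find that the distribution of $F$ modulo $\cM$ is invariant under translation by $\cO$. The integral is then unchanged by multiplication by $\psi(e)$, for every $e\in\cO$, so it is zero.

Fix $m\geq0$. Let $\A$ be the affine space over $\Z$ whose points are the polynomials $F$ of degree at most $d$ with coefficients of the form $\sum_{j=-m}^dc_jt^j$. By Section \ref{terms}, the non-stationary ones are the points, over any field, of a constructible subset $\mathcal C\subset\A$. The construction of Section \ref{jets} defines a morphism $\Phi:\A\times J\to\A\times\A^1$ over $\Z$. Fix a prime $\ell$, invert it, and consider the sheaves $\mathcal F^i=R^i\Phi_!\Q_\ell$.

Let $S\subset\mathcal C$ be an integral locally closed subscheme that dominates $\operatorname{Spec}\Z$. Its function field embeds in $\C$. By Corollary \ref{constant}, base change and the comparison theorem, each $\mathcal F^i$ is constant on the geometric generic fibre of $S\times\A^1\to S$. After shrinking $S$, its restriction to $S\times\A^1$ is therefore the pull-back of a sheaf on $S$. By Noetherian induction, $\mathcal C$ is a finite union of such subschemes, away from finitely many primes. The trace formula now gives a number $p(m)$ such that, for every finite field $k$ of characteristic greater than $p(m)$ and every $F\in\mathcal C(k)$, all fibres of $\Phi:J(k)\to k$ have the same cardinality.

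Take such a field $k$, and let $K=k((t))$. Let $\bar\psi$ be a non-trivial character of $k$, and put $\psi_0(\sum c_jt^j)=\bar\psi(c_0)$. Let $F$ be non-stationary with coefficients in $t^{-m}k[[t]]$. We may discard the powers of $t$ above $t^d$, and then
$$\int_{\cO^n}\psi_0(F(x))\,dx=q^{-n(m+1)}\sum_{y\in J(k)}\bar\psi(\Phi(y))=0.$$
The same applies to $u(F+e)$, for any unit $u$ and any $e\in\cO$. Now
$$V(F+e)=\int_{\cO}\int_{\cO^n}\psi_0\bigl(u(F(x)+e)\bigr)\,dx\,du .$$
The units $u$ contribute nothing, and the contribution of $u\in\cM$ does not depend on $e$. This proves \eqref{shift} for these $K$ and $F$.

Finally, consider the function of $\varpi$, $e$ and the coefficients of $F$ that equals $V(F+e)-V(F)$ when $\ord\varpi=1$, $e\in\cO$ and $F$ is non-stationary, and equals zero otherwise. By Sections \ref{terms} and \ref{osc}, it is constructible. Let $m$ and $p_1$ be given by Lemma \ref{transfer}. Then \eqref{shift} holds in general if $p>\max(p_1,p(m))$.
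\end{proof}

\begin{example}\upshape
Broughton's polynomial $F=x+x^2y$ \cite{Bro} satisfies
$$(1-2xy)\,\partial_xF+4y^2\,\partial_yF=1 .$$
So $|\nabla F|=1$ on the whole unit polydisc, while $\int_{\cO^2}\psi(F)=q^{-1}$. Thus the hypothesis $|\nabla F|>1$ cannot be relaxed to $|\nabla F|\geq1$.
\end{example}

\textbf{Remark.} Let $f\in\cO[x]$, and suppose that $\ord\nabla f\leq e$ at all integral points over $\Kb$. For large $p$, Theorem \ref{main} shows that the exponential sum of $f$ modulo $\varpi^m$ vanishes for $m>e+1$. The classical argument gives this for $m>2e+1$.

\begin{corollary}
Let $f\in K[x]$, with $p$ large. The Fourier transform of $\psi(f)$, as a distribution on $K^n$, is supported in the closure of $\nabla f(\Kb^n)$.
\end{corollary}
\begin{proof}
Let $R\in q^{\Z}$. By \eqref{cut}, the value of this distribution on the ball $|\xi'-\xi|<1/R$ is a multiple of $\int_{|x|\leq R}\psi(f(x)-\xi\cdot x)\,dx$. This integral vanishes when the distance from $\xi$ to $\nabla f(\Kb^n)$ exceeds $1/R$.
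\end{proof}

\section{An explicit formula}\label{formula}
We say that $F$ is \emph{tame} if there is a number $T>1$ such that $|x|\,|\nabla F(x)|>T$ for all sufficiently large $x\in\Kb^n$. This holds, for example, if the form of highest degree in $F$ has no critical point other than $0$. We may take $T\in q^{\Q}$ and $T<q$. The critical locus of a tame polynomial is bounded, hence finite. The Nullstellensatz then gives the following property.
\begin{itemize}
\item[$(*)$] If $|x|\,|\nabla F(x)|\leq T$ and $|\nabla F(x)|$ is small enough, then $x$ lies within any prescribed distance of a critical point.
\end{itemize}
Critical points and critical values are always taken over $\Kb$.

\begin{lemma}\label{local}
Let $F$ be tame, with $p$ large. For all sufficiently large $R\in q^{\Z}$, the integral of $\psi(F)$ over $|x|\leq R$ is independent of $R$. Moreover, for these $R$,
$$I_R(F,c)=\int_{|x|\leq R,\ |F(x)-c|\leq1}\psi(F(x))\,dx$$
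vanishes for every $c\in K$ at distance greater than $1$ from all critical values of $F$.
\end{lemma}
\begin{proof}
The set $|x|=qR$ in $K^n$ is a disjoint union of sets $B(K)$, where the polydisc $B$ has all its radii equal to $qR/T$. On $B$ we have $|x|=qR$. So for large $R$ there is no almost critical point in $B$, and Theorem \ref{main} gives the first assertion.

By \eqref{cut}, $I_R(F,c)$ is a multiple of the integral of $\psi((1+\alpha)(F(x)-c))$ over $|x|\leq R$ and $\alpha\in\cM$. Use the polydisc $|x|\leq R$, $|\alpha|\leq r$, where $q^{-1}<r<1$. An almost critical point satisfies $|\nabla F(x)|\leq1/R$ and $|F(x)-c|\leq1/r$. By $(*)$, for $R$ large independently of $c$ and $r$, the first inequality implies that $|F(x)-u|\leq1$ for some critical value $u$. Then $|c-u|\leq1/r$, which is impossible if $r$ is close enough to $1$.
\end{proof}

We write $\int_{K^n}\psi(F)$ for the stable value in Lemma \ref{local}. A critical point $a\in K^n$ is \emph{semi-quasi-homogeneous} if there are positive integers $w_1,\dots,w_n,e$ such that
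$$F(a+x)-F(a)=F_a(x)+(\text{terms of weighted degree}>e),$$
where $F_a$ is weighted homogeneous of degree $e$ for the weights $w_i$, and has no critical point other than $0$. We call $F_a$ the principal part. Every variable occurs in $F_a$, so $w_i\leq e$. Only finitely many sets of monomials can occur, so the weights can be chosen bounded in terms of $n$ and $\deg F$.

\begin{theorem}\label{explicit}
Let $F$ be tame, with $p$ large. Suppose that $|F(a)-F(a')|>1$ for any two distinct critical points $a,a'$, and that the critical points in $K^n$ are semi-quasi-homogeneous. Then
$$\int_{K^n}\psi(F(x))\,dx=\sum_{a\in K^n,\ \nabla F(a)=0}\psi(F(a))\int_{K^n}\psi(F_a(x))\,dx .$$
\end{theorem}

If $a$ is non-degenerate, with Hessian matrix $H$, the last integral is the Gauss integral $\gamma\,q^{-n/2}|\det H|^{-1/2}$, where $\gamma^4=1$. There is no error term, and no condition on the size of $H$ or on the distances between the critical points.

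\begin{proof}
Let $a$ be a critical point with $|F(a)-c|\leq1$ for some $c\in K$. Its Galois conjugates satisfy the same inequality, so they all equal $a$. Its degree over $K$ is at most $(\deg F)^n<p$, by B\'ezout's theorem, so $a\in K^n$. By Lemma \ref{local}, it remains to compute $I_R(F,F(a))$ for each critical point $a\in K^n$ and large $R$. We may assume that $a=0$ and $F(0)=0$.

Write $s^wx=(s^{w_i}x_i)_i$ and $|x|_w=\max|x_i|^{1/w_i}$. Consider the polynomial
$$F_s(x)=s^{-e}F(s^wx)$$
in $x$ and $s$. It equals $F$ for $s=1$, and the principal part $F_0$ for $s=0$. By the Nullstellensatz, $|\nabla F_0|$ has a positive lower bound on $|z|_w=1$. So there are $c_0,\delta>0$ such that $|\nabla F_s(z)|\geq c_0$ whenever $|z|_w=1$ and $|s|\leq\delta$. Writing $x=\kappa^wz$ with $|z|_w=1$, we have $\partial_iF_s(x)=\kappa^{e-w_i}\partial_iF_{s\kappa}(z)$. Therefore
\begin{equation}\label{loj}
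|\nabla F_s(x)|\geq c_0\min(1,|x|_w^{\,e})\qquad\text{whenever }|s^wx|_w\leq\delta .
\end{equation}
In particular $F_0$ is tame, and $I_R(F_0,0)=\int_{K^n}\psi(F_0)$ for large $R$, by Lemma \ref{local}.

We will show that $s\mapsto I_R(F_s,0)$ is constant on $\cO$ when $R$ is large; this finishes the proof. It suffices to show that its integral against $\psi(\sigma s)$ vanishes for all $\sigma\in K$ with $|\sigma|\geq1$. By \eqref{cut}, that integral is a multiple of $\int_{B(K)}\psi(G)$, where
$$G(x,\alpha,s)=(1+\alpha)F_s(x)+\sigma s,\qquad B=\{|x|\leq R,\ |\alpha|\leq r,\ |s|\leq S\},$$
and $q^{-1}<r<1<S<q$. Choose $r$ and $S$ so close to $1$ that $S^{2e}\leq T$, and that $S^e/r<|u|$ for the critical values $u$ at all the other critical points.

Suppose that $(x,\alpha,s)\in B$ is almost critical for $G$. Then $|\nabla F_s(x)|\leq1/R$ and $|F_s(x)|\leq1/r$. The point $x'=s^wx$ satisfies
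$$|x'|\leq S^eR,\qquad|\nabla F(x')|\leq S^e/R,\qquad|F(x')|\leq S^e/r .$$
By $(*)$ and the choice of $r$ and $S$, the point $x'$ tends to $0$ as $R\to\infty$, uniformly over all almost critical points and all $\sigma$. By \eqref{loj}, so does $x$. The polynomial $\partial F_s/\partial s$ vanishes for $x=0$. So for large $R$ its absolute value at $(x,s)$ is less than $1$, and
$$S\,|\partial G/\partial s|=S\,|\sigma|>1 .$$
This is a contradiction. The degree of $G$ is bounded in terms of $n$ and $\deg F$, so Theorem \ref{main} applies and the integral vanishes.
\end{proof}

\section{The local zeta function}\label{zeta}
In this section $K$ has characteristic zero, and $f\in K[x]$ is not constant. Let $W_f\subset\Kb^n\times\Kb^n$ be the Zariski closure of the set of pairs $(x,\sigma\nabla f(x))$, with $\sigma\in\Kb$. It is irreducible of dimension $n+1$. Put
$$\Lambda_f=W_f\cap\{f=0\}.$$
This is a union of conormal varieties, of pure dimension $n$. Together with the zero section, it is the characteristic variety of the $\mathcal D$-module $\Kb[x,1/f]$; see \cite{Kas,BMM}.

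We recall the definition of Heifetz \cite{Hei}. A pair $(x_0,\xi_0)$ with $\xi_0\neq0$ lies outside the \emph{wave front set} of a distribution $u$ if there are neighbourhoods $U$ of $x_0$ and $U'$ of $\xi_0$ with the following property: for every test function $\varphi$ supported in $U$, the number $u(\varphi(x)\psi(\lambda\xi\cdot x))$ vanishes for all $\xi\in U'$ once $|\lambda|$ is large enough.

\begin{theorem}\label{wave}
Suppose that $p$ is large. Let $u$ be any Laurent coefficient of the family of distributions $Z(s,\chi,\cdot)$, for any $\chi$ and at any point $s$. Then the wave front set of $u$ is contained in $\Lambda_f$.

More precisely, let $x_0,\xi_0\in K^n$, with $f(x_0)=0$ and $(x_0,\xi_0)\notin\Lambda_f$. There is an $\varepsilon>0$ such that
$$u\bigl(1_D(x)\,\psi(\lambda\xi\cdot x)\bigr)=0$$
for every ball $D\subset\{x\in K^n:|x-x_0|\leq\varepsilon\}$ of radius $r\in q^{\Z}$, whenever $|\xi-\xi_0|\leq\varepsilon$ and $|\lambda|\geq1/(r\varepsilon)$.
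\end{theorem}
\begin{proof}
Where $f\neq0$, the distribution $u$ is a locally constant function. So it suffices to prove the second statement. Some polynomial vanishes on $W_f$ and not at $(x_0,\xi_0)$. Hence there is an $\varepsilon>0$ such that no point of $W_f$ lies within distance $\varepsilon$ of $(x_0,\xi_0)$.

Take $D$, $\xi$ and $\lambda$ as in the statement, and let $B$ be the polydisc with radii $r$ such that $B(K)=D$. Let $\sigma\in K$. If $x\in B$ were almost critical for $\lambda\xi\cdot x+\sigma f(x)$, then
$$|\xi+\lambda^{-1}\sigma\nabla f(x)|\leq\frac1{r|\lambda|}\leq\varepsilon ,$$
and $(x,-\lambda^{-1}\sigma\nabla f(x))$ would be a point of $W_f$ within distance $\varepsilon$ of $(x_0,\xi_0)$. So Theorem \ref{main} gives
$$\int_D\psi(\sigma f(x))\,\psi(\lambda\xi\cdot x)\,dx=0\qquad\text{for all }\sigma\in K .$$
Thus the direct image under $f$ of the measure $1_D\,\psi(\lambda\xi\cdot x)\,dx$ has zero Fourier transform, and is itself zero. It follows that $Z(s,\chi,1_D\,\psi(\lambda\xi\cdot x))=0$ for $\re s>0$, hence for all $s$.
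\end{proof}

\begin{corollary}\label{support}
Suppose that $p$ is large, and let $u$ be a coefficient in the polar part of $Z(s,\chi,\cdot)$ at a pole. Let $Y$ be an irreducible component of the Zariski closure of the support of $u$. Then the conormal variety of $Y$ is an irreducible component of $\Lambda_f$.
\end{corollary}
\begin{proof}
The support of $u$ lies in $\{f=0\}$. Let $x_0$ be a point of the support that is smooth on $Y$ and lies on no other component. Let $\xi_0\in K^n$ be conormal to $Y$ at $x_0$. Such pairs are Zariski dense in the conormal variety, which has dimension $n$. So it suffices to show that $(x_0,\xi_0)\in\Lambda_f$.

Suppose not, and take $\varepsilon$ from Theorem \ref{wave}. Choose $g\in K[x]$ vanishing on $Y$, with $\nabla g(x_0)=\xi_0$. Let $D$ be a ball of radius $r$ near $x_0$ that contains a point $z$ of the support of $u$, and put $\xi=\nabla g(z)$. By Taylor's formula, $|\xi\cdot(x-z)|\leq Cr^2$ on $D\cap Y$, with $C$ independent of $D$. For small $r$, we can choose $\lambda$ with
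$$\frac1{r\varepsilon}\leq|\lambda|<\frac1{Cr^2}\,.$$
Then $\psi(\lambda\xi\cdot x)$ is constant on the part of the support of $u$ that lies in $D$, and Theorem \ref{wave} gives $u(1_D)=0$. Hence $u$ vanishes near $x_0$, a contradiction.
\end{proof}

\begin{corollary}
Let $f$ be a form whose Hessian determinant is identically zero, with $p$ large. Then the order of each pole of $Z(s,\chi,\cdot)$ is attained by a test function that vanishes near the origin.
\end{corollary}
\begin{proof}
The image of $\nabla f$ lies in a proper algebraic cone. So $\Lambda_f$ does not contain $\{0\}\times\Kb^n$. By Corollary \ref{support}, the leading polar coefficient is not supported at the origin alone.
\end{proof}

Thus the candidate pole $-n/\deg f$, which comes from blowing up the origin, adds nothing. This is clear when $f$ depends on fewer than $n$ linear forms, but for $n\geq5$ there are other forms with vanishing Hessian \cite{GoNo}.

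\section{Degenerate phases}\label{degenerate}
The Newton polyhedron measures a phase against monomials. Theorem \ref{main} allows us to use arbitrary polynomials instead. Let $g_1,\dots,g_r\in K[x]$ vanish at $0$, with $g_i=x_i$ for $i\leq n$. Choose weights $w_j\in(0,1]$, and put
$$h(x)=\max_j|g_j(x)|^{1/w_j}.$$
We say that $f\in K[x]$ is \emph{non-degenerate with respect to $h$} if there is a $c>0$ such that, for all $x\in\Kb^n$ near $0$ and all $\eta\in\Kb^r$,
\begin{equation}\label{nondeg}
\nabla f(x)=\sum_j\eta_j\nabla g_j(x)\quad\Longrightarrow\quad\max_j|\eta_j|\,h(x)^{w_j}\geq c\,h(x).
\end{equation}

\begin{theorem}\label{decay}
Suppose that $f$ is non-degenerate with respect to $h$, and that $p$ is large. For every test function $\varphi$ supported close enough to $0$, there is a constant $C$ such that, for large $|\lambda|$,
$$\Bigl|\int_{K^n}\psi(\lambda f(x))\,\varphi(x)\,dx\Bigr|\leq C\,\vol\{x\in K^n:h(x)\leq C/|\lambda|\}.$$
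\end{theorem}
\begin{proof}
Put $\delta=2/(c|\lambda|)$, and choose $\delta_j\in q^{\Z}$ with $\delta^{w_j}\leq\delta_j<q\,\delta^{w_j}$. Partition $K^n$ into the cells
$$E_b=\{x\in K^n:|g_j(x)-b_j|\leq\delta_j\text{ for all }j\},\qquad b\in K^r .$$
For large $|\lambda|$, the function $\varphi$ is constant on each cell. The cell $E_0$ is contained in $\{h\leq C/|\lambda|\}$ for a suitable $C$. So it suffices to show that $\psi(\lambda f)$ has integral zero over every other cell $E_b$ that meets the support of $\varphi$. For such a cell, $|b_k|\geq q\delta_k$ for some $k$.

By \eqref{cut}, the integral over $E_b$ is a multiple of $\int_{B(K)}\psi(G)$, where
$$G(x,\alpha)=\lambda f(x)-\sum_{j>n}\alpha_j\,(g_j(x)-b_j),$$
and $B$ is given by $|x_i-b_i|\leq\delta_i$ for $i\leq n$ and $|\alpha_j|\leq q^{-1/2}/\delta_j$ for $j>n$. Suppose that $(x,\alpha)\in B$ is almost critical. Then $|g_j(x)-b_j|\leq q^{1/2}\delta_j$ for all $j$. Hence $|g_k(x)|=|b_k|$, and $h(x)>\delta$.

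Put $\eta_i=\partial_iG/\lambda$ for $i\leq n$, and $\eta_j=\alpha_j/\lambda$ for $j>n$. Then $\nabla f(x)=\sum\eta_j\nabla g_j(x)$, and $|\eta_j|\leq\delta^{-w_j}/|\lambda|$ for all $j$. Since $w_j\leq1$,
$$|\eta_j|\,h(x)^{w_j}\leq\frac1{|\lambda|}\Bigl(\frac{h(x)}\delta\Bigr)^{w_j}\leq\frac{h(x)}{|\lambda|\,\delta}=\frac c2\,h(x).$$
This contradicts \eqref{nondeg}, and Theorem \ref{main} applies.
\end{proof}

Suppose that $f$ is non-degenerate with respect to a Newton polyhedron that meets all the coordinate axes. Take for the $g_j$, $j>n$, the monomials at the vertices, with weight $1$, and give the coordinates very small weights. Then \eqref{nondeg} follows from the inequality $\max_i|x_i\partial_if|\geq c\,h$, and we recover the decay rate given by the Newton distance \cite{DeSp}. At the other extreme, the choice $r=n$ gives a bound for every isolated critical point.

\begin{corollary}
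Let $K$ have characteristic zero, with $p$ large. Suppose that $f(0)=0$, and that $|\nabla f(x)|\geq c|x|^L$ for all $x\in\Kb^n$ near $0$. For $\varphi$ supported close enough to $0$,
$$\int_{K^n}\psi(\lambda f(x))\,\varphi(x)\,dx=O\bigl(|\lambda|^{-n/(L+1)}\bigr).$$
Apart from the trivial simple pole at $-1$, all poles of the local zeta functions $Z(s,\chi,\varphi)$ have real part at most $-n/(L+1)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{decay} with $r=n$ and $w_i=1/(L+1)$, so that $h(x)=|x|^{L+1}$. The statement on poles follows from the correspondence recalled in Section \ref{osc}.
\end{proof}

The exponent is sharp for a form of degree $L+1$ with an isolated critical point.

Our proof passes through the complex numbers, so it gives no explicit value of $p_0$ and no information at the remaining primes. We expect the following to hold at every prime.

\begin{conjecture}
Let $K$ be any local field of characteristic zero. There is a constant $C=C(K,n,d)$ such that $\int_{\cO^n}\psi(F)=0$ for every polynomial $F$ of degree at most $d$ that satisfies $|\nabla F|>C$ on the unit polydisc of $\Kb^n$.
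\end{conjecture}

\end{document}
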